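\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\CL}{\mathrm{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Min}{\mathit{min}}
\newcommand{\Max}{\mathit{max}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\adj}{\mathit{adj}}
\newcommand{\far}{\mathit{far}}
\newcommand{\btw}{\mathit{btw}}

\title{The exact succinctness of three-variable logic on linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe and Schweikardt showed that, on linear orders, first-order sentences with three variables can be rewritten with two variables at a quartic increase in size. Their proof rests on an $\Omega(\sqrt n)$ lower bound for three-variable sentences that distinguish the order of length $n$ from a longer one. We determine both quantities. In their signature, with successor and endpoints, we prove that:
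\begin{enumerate}
\item[(i)] The succinctness gap between three and two variables is exactly quadratic.
\item[(ii)] With three variables, $(\frac{\sqrt5}{2}+o(1))\sqrt n$ quantifiers are necessary and sufficient to distinguish the order of length $n$ from a longer one.
\end{enumerate}
We also determine the trade-off between size and quantifier depth, even in the presence of counting quantifiers.
\end{abstract}

\section{Introduction}

Two logics may define the same properties and yet need formulas of very different sizes to do so. Such differences in \emph{succinctness} have been studied since Stockmeyer's thesis~\cite{Sto}, but they are rarely known exactly. One of the few general tools for lower bounds is the formula size game of Adler and Immerman~\cite{AI}.

Starting from this game, Grohe and Schweikardt~\cite{GS} compared the $k$-variable fragments $\FO^k$ of first-order logic on finite linear orders. They proved that an $\FO^3$-sentence distinguishing the order $\A_n$ of length $n$ from a longer one has size at least $\frac12\sqrt n$. Their main theorem draws two conclusions from this. Every $\FO^3$-sentence of size $m$ has an $\FO^2$-equivalent of size $O(m^4)$, and $\FO^4$ is exponentially more succinct than $\FO^3$.

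Fournier and Tur\'an~\cite{FT} raised the lower bound to $\sqrt n$. They also extended it to the logic $\CL^3_t$, whose quantifiers count up to $t$, where they obtain the lower bound $\sqrt n/t$ and the upper bound $O(n/t)$. We know of no better upper bound in the literature. These results leave open whether a third variable gives any polynomial saving at all.

Other fragments are better understood. Hella and V\"a\"an\"anen~\cite{HV} found the exact size of existential sentences for the length of an order. Fagin, Lenchner, Regan and Vyas~\cite{FLRV} found the exact number of quantifiers when the number of variables is unrestricted. Carmosino et al.~\cite{CFIKLS} gave a game that measures quantifiers and variables together, and Vinall-Smeeth~\cite{VS} used it to prove exponential gaps between $\FO^{k+1}$ and $\FO^k$ on general structures. For related work on words, see~\cite{Weis}.

As in the lower bound of~\cite{GS}, our formulas may use $<$, the successor relation and the two endpoints. We write $\FO^k(<)$ when only $<$ is allowed. Our first theorem gives the exact polynomial in the main theorem of~\cite{GS}.

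\begin{theorem}\label{thm:gap}
The following hold on linear orders.
\begin{enumerate}
\item[(i)] Every $\FO^3$-sentence of size $m$ is equivalent to an $\FO^2$-sentence of size $O(m^2)$, and to an $\FO^2(<)$-sentence of size $O(m^2\log^2m)$.
\item[(ii)] There are $\FO^3(<)$-sentences of size $O(m)$ all of whose $\FO^2$-equivalents have size $\Omega(m^2)$.
\end{enumerate}
\end{theorem}

Part (ii) holds because the square root in~\cite{GS} is the true order of magnitude. For the number of quantifiers we also obtain the leading constant. This is our main technical result.

\begin{theorem}\label{thm:exact}
For $n<n'$, the least number of quantifiers in an $\FO^3$-sentence that distinguishes $\A_n$ from $\A_{n'}$ is
\[
 \Big(\tfrac{\sqrt5}{2}+o(1)\Big)\sqrt n
\]
as $n\to\infty$, uniformly in $n'$. The upper bound is attained by a sentence of size $O(\sqrt n)$ which says that the length exceeds $n$.
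\end{theorem}

Our third theorem improves both bounds of~\cite{FT} until they meet, and takes the quantifier depth into account.

\begin{theorem}\label{thm:trade}
Let $n$ be sufficiently large, $1\le t\le n<n'$, and $d\ge2\log_2n$. The least size of a $\CL^3_t$-sentence of quantifier depth at most $d$ that distinguishes $\A_n$ from $\A_{n'}$ is
\[
 \Theta\Big(\sqrt{n/t}+\frac{n}{td}\Big),
\]
with absolute implied constants.
\end{theorem}

For the upper bounds we cross the order in about $\sqrt n$ jumps of length about $\sqrt n$. A single chain of quantifiers both makes the jumps and checks their lengths, and the relative position of two variables tells it which task to perform. Sharing a subformula by means of a universal quantifier is a classical device~\cite{Sto}, also used in~\cite{GS}. Telling several tasks apart by order types is close to the \emph{parallel play} of~\cite{PP}.

The lower bounds use a variant of the separators of~\cite{GS}. For the constant in Theorem~\ref{thm:exact} we need a further argument, which shows that each jump costs two changes of quantifier.

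The paper is organised as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:upper} the constructions that complete Theorems~\ref{thm:exact} and~\ref{thm:trade}. Section~\ref{sec:two} proves Theorem~\ref{thm:gap}, and Section~\ref{sec:four} sharpens the gap between three and four variables.

\section{Preliminaries}\label{sec:prelim}

For $N\ge0$, the linear order $\A_N$ of \emph{length} $N$ has universe $\{0,\dots,N\}$ and signature $\{<,\Succ,\Min,\Max\}$, interpreted in the natural way. The connectives are $\neg,\wedge,\vee$, and $\to$ is an abbreviation. The variables of $\FO^3$ are $x,y,z$. When we use a formula with other arguments, we permute its variables accordingly. The logic $\CL^3_t$ extends $\FO^3$ by the quantifiers $\exists^{\ge k}$ for $k\le t$, so $\CL^3_1=\FO^3$.

The \emph{size} of a formula $\varphi$ is the number of nodes in its syntax tree, and $q(\varphi)$ is the number of occurrences of quantifiers. With three variables, $\Succ$, $\Min$ and $\Max$ can be eliminated at the cost of a constant factor in size.

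The \emph{threshold} $D(\varphi)$ of a sentence is the least $D$ such that $\varphi$ has the same truth value in all $\A_N$ with $N\ge D$. If $\varphi$ distinguishes $\A_n$ from a longer order, then $D(\varphi)>n$.

We also use the infinite order $\M=\omega+(\mathbb Q\times\mathbb Z)+\omega^*$, whose middle summand consists of densely ordered copies of $\mathbb Z$. The points of the three summands are called \emph{left}, \emph{middle} and \emph{right} points, and left points are identified with natural numbers. Distances in $\M$ may be infinite.

A formula is \emph{$w$-local} if its truth value, throughout $\M$ and all $\A_N$, is determined by the order of $\Min$, $\Max$ and its free variables and by the distances between them, where all distances above $w$ are identified. The standard Ehrenfeucht--Fra\"{\i}ss\'e argument for discrete orders shows that \emph{every first-order formula of quantifier depth $d$ is $2^{d+1}$-local} (see~\cite{EF,Ros}). In particular, an infinite distance in $\M$ may be exchanged for a sufficiently large finite one.

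\section{Lower bounds for $\FO^3$}\label{sec:lower}

\subsection{Lower Bound Theorems}

The lower bounds follow from two estimates of the threshold.

\begin{theorem}\label{thm:crude}
A $\CL^3_t$-sentence $\varphi$ with $q$ quantifiers and quantifier depth $d\ge1$ satisfies
$D(\varphi)\le2(t+1)\,d\,(q+1)$. If $\varphi$ is an $\FO^2$-sentence, then $D(\varphi)\le4d$.
\end{theorem}

\begin{theorem}\label{thm:fine}
An $\FO^3$-sentence $\varphi$ with $q$ quantifiers satisfies $D(\varphi)\le(\frac45+o(1))\,q^2$ as $q\to\infty$.
\end{theorem}

Since $d\le q$ and the size is at least $q+1$, Theorem~\ref{thm:crude} gives the lower bound in Theorem~\ref{thm:trade}. Theorem~\ref{thm:fine} gives the lower bound in Theorem~\ref{thm:exact}.

\subsection{Proof of Theorem~\ref{thm:crude}}

The \emph{terms} are $\Min,\Max,x,y,z$. We regard an assignment $\alpha$ as defined on all terms.

\begin{definition}[margin]
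Let $0\le p<N$. The \emph{stretch} of $(\A_N,\alpha)$ at $p$ is the interpretation in $\A_{N+1}$ obtained by adding $1$ to all values above $p$. It \emph{splits} the ordered pairs of terms $(u,v)$ with $\alpha(u)\le p<\alpha(v)$.

Let $\delta$ assign a positive integer to each ordered pair of terms that can be split. We say that $\delta$ \emph{permits} the stretch if $\alpha(v)-\alpha(u)\ge\delta(u,v)$ for all split pairs. It is a \emph{forward margin} for $\varphi$ if permitted stretches keep $\varphi$ true, a \emph{backward margin} if they keep $\varphi$ false, and a \emph{margin} if it is both.
\end{definition}

Margins play the role of the separators of~\cite{GS}. The constant map $2$ is a margin for every literal. The pointwise maximum of margins for two formulas is a margin for their conjunction and their disjunction, and likewise for forward or backward margins. Negation exchanges forward and backward. The next lemma is our counterpart of the quantifier steps in~\cite{GS,FT}.

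\begin{lemma}\label{lem:step}
If $\delta$ is a margin for $\psi$, then $\exists^{\ge k}z\,\psi$ has the margin $\delta'$ that is $1$ on pairs containing $z$ and otherwise is
\[
 \delta'(u,v)=\max\{\delta(u,v),\ \delta(u,z)+\delta(z,v)+k-1\}.
\]
For $k=1$, the same holds for backward margins, and it holds for forward margins with $\delta(u,z)+\delta(z,v)-1$ as the second entry of the maximum.
\end{lemma}

\begin{proof}
Consider a stretch at $p$ permitted by $\delta'$. Let $U$ and $V$ consist of the terms other than $z$ with values $\le p$ and $>p$, respectively. Put
\[
 i=\max_{u\in U}\big(\alpha(u)+\delta(u,z)\big),\qquad
 j=\min_{v\in V}\big(\alpha(v)-\delta(z,v)\big).
\]
Then $j-i\ge k-1$. Write $\psi(a)$ and $\psi'(a)$ for the truth values of $\psi$ at $z=a$ before and after the stretch.

Assign $a$ to $z$. If $a\le j$, then $\delta$ permits the stretch at $\max(\{a\}\cup\alpha(U))$. If $a\ge i$, it permits the stretch at $\min(\{a\}\cup\alpha(V))-1$. Both act on the other terms as the given stretch does. Hence
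\begin{equation}\label{eq:match}
 \psi(a)\Leftrightarrow\psi'(a)\quad(a\le j),\qquad
 \psi(a)\Leftrightarrow\psi'(a+1)\quad(a\ge i).
\end{equation}
So $\psi$ on $[i,j]$ and $\psi'$ on $[i,j+1]$ take one common value, and both intervals have at least $k$ points. The points outside these intervals are matched bijectively by~\eqref{eq:match}. Thus $\psi$ has at least $k$ witnesses if and only if $\psi'$ does.

For a backward margin, the implications from right to left in~\eqref{eq:match} hold. They cover all witnesses of $\psi'$, because $j\ge i$. For a forward margin, the implications from left to right hold. They cover all witnesses of $\psi$ as soon as $j\ge i-1$.
\end{proof}

\begin{lemma}\label{lem:centre}
The margins built by these rules satisfy the following bounds on pairs of variables.
\begin{enumerate}
\item[(a)] For a $\CL^3_t$-formula with $q$ quantifiers, the margin is at most $2+(t+1)q$.
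\item[(b)] For an $\FO^3$-formula in negation normal form with $q_\exists$ existential and $q_\forall$ universal quantifiers, the forward margin is at most $2+q_\exists+2q_\forall$, and the backward margin is at most $2+2q_\exists+q_\forall$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each quantifier the weight with which it occurs in the bound to be proved. For a variable $v$, let $W_v$ be the total weight within those maximal quantified subformulas that begin by binding $v$. Then $W_x+W_y+W_z$ is the weight of the whole formula.

We show by induction that the entries on the two variables other than $v$ are at most $2+W_v$. Literals and connectives are immediate. For $\exists^{\ge k}z\,\psi$, the entries containing $z$ are $1$. Those on $x$ and $y$ are at most
\[
 \max\{2+W_z,\ (2+W_y)+(2+W_x)+k-1\},
\]
where the weights refer to $\psi$. This is at most $2$ plus the weight of $\psi$ plus $k+1$, which proves the step for (a) and for backward margins of existential formulas. For forward margins we save $1$. Universal quantifiers follow by negation.
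\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crude}]
Put $s=(t+1)(q+1)$. By Lemmas~\ref{lem:step} and~\ref{lem:centre}(a), each level of quantification raises the largest entry between a variable and an endpoint by at most $s$. At depth $i$ these entries are therefore at most $2+is$. The entry for $(\Min,\Max)$ is at most $2(2+(d-1)s)+t-1\le2ds$. So all entries of the margin of $\varphi$ are at most $2ds$.

If $N\ge2ds$ and all variables have the value $0$, the stretch at $0$ is permitted. Hence $D(\varphi)\le2ds$.

With only two variables, every quantifier resets the entries on pairs of variables to $1$, so they never exceed $2$. The same computation then applies with $s=2$ and $t=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fine}}

Fix an $\FO^3$-sentence $\varphi$ with $q$ quantifiers. We may assume that it is in negation normal form. Put $L=2q+2$.

A \emph{prime} is an occurrence of a subformula of $\varphi$ that begins with a quantifier. We view it as a binary relation in the two variables that this quantifier does not bind. Its body is a positive Boolean combination of literals and primes, and these primes are its \emph{children}.

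For a prime $R$ and a middle point $a$, the value of $R(a,a+s)$ depends only on $s$. Let $c^+(R)$ be the least $c\ge0$ such that this value is constant for $s>c$. By locality, the constant is also the value at two middle points in this order at infinite distance. Define $c^-(R)$ in the same way from $R(a,a-s)$. We call $c^+(R)$ and $c^-(R)$ the \emph{radii} of $R$.

If a radius $c$ is positive, then $R$ is true at exactly one of the distances $c$ and $c+1$ in that direction. The stretch from the one distance to the other cannot be permitted by both a forward and a backward margin. So Lemma~\ref{lem:centre}(b) gives
\begin{equation}\label{eq:radius}
 c^\pm(R)<2+2q(R)-\min\{q_\exists(R),q_\forall(R)\}\le L .
\end{equation}

When $R$ is a child of $R'$, we name the variables so that $R'=R'(x,y)$ binds $z$, and $R$ is either $R(x,z)$ or $R(x,y)$. This matches the two radii of $R$ with those of $R'$.

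\begin{lemma}\label{lem:growth}
If $R$ is a child of $R'$ and $s=q(R')-q(R)$, then $c^+(R')\le c^+(R)+4s$ and $c^-(R')\le c^-(R)+4s$.
\end{lemma}

\begin{proof}
By locality, $R$ has a margin with entries $c^+(R)+1$ and $c^-(R)+1$ on the two ordered pairs of its arguments, entry $1$ on all other pairs of variables, and large entries on pairs containing an endpoint. By Lemma~\ref{lem:centre}(a), the other children and the literals have margins that are at most $2s$ on pairs of variables. Lemma~\ref{lem:step} gives a margin for $R'$ with $\delta'(x,y)\le c^+(R)+4s$ and $\delta'(y,x)\le c^-(R)+4s$.
\end{proof}

Next we measure how far from an endpoint a prime can still perceive that endpoint. Fix an order isomorphism $a\mapsto a^*$ from $\M$ onto a final segment of $\M$ that starts at a middle point. It preserves distances, fixes the right points, and maps all other points to middle points.

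\begin{definition}[stability]\label{def:stable}
Let $R$ be a prime or a negated prime, and let $a\le b$ be points of $\M$, where $a$ is a left point. For either way of assigning $a$ and $b$ to the arguments of $R$, write $R[a,b]$ for the truth value. Let $c=c^+(R)$ if $a$ is the first argument and $c=c^-(R)$ otherwise, except that $c=0$ if $b$ is a right point.

We call $R$ \emph{forward $(u,w)$-stable} if always
\begin{enumerate}
\item[(S1)] $R[a,b]\Rightarrow R[a^*,b^*]$ \ whenever $a>u$, and
\item[(S2)] $R[a,b]\Rightarrow R[a,b^*]$ \ whenever $b>u$ and $b-a>c+w$.
\end{enumerate}
It is \emph{backward $(u,w)$-stable} if the converse implications hold under the same conditions. We add the word \emph{strongly} if in (S1) the condition $a>u$ can be relaxed to $\min\{b,a+c\}>u$.

Finally, $R$ is \emph{$u$-regular} if it is forward and backward $(u,0)$-stable, and the same holds with left and right interchanged.
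\end{definition}

Both directions of (S1) are trivially true if $a$ is not a left point. Both directions of (S2) are trivially true if $b$ is not a left point. We use two further observations.
\begin{enumerate}
\item[(O1)] Strong stability implies stability with the same parameters. Conversely, $(u,w)$-stability implies strong $(u+\bar c,w)$-stability if $\bar c$ bounds both radii.
\item[(O2)] If $R$ is $(u,w)$-stable in both directions, then it is $(u+L+w,0)$-stable in both directions.
\end{enumerate}
To see (O2), let $b>u+L+w$ and $c<b-a\le c+w$. Then $a>u$. By (S1) and the definition of the radius, $R[a,b]=R[a^*,b^*]=R[a^*,b^{**}]=R[a,b^*]$.

The next lemma carries regularity back to finite orders. It also bounds the effect of an arbitrary quantifier.

\begin{lemma}\label{lem:transfer}
Let $u\ge1$, and let $\psi$ be a subformula of $\varphi$ all of whose primes are $u$-regular. Then $\psi$ has the margin $\delta_u$ that is $L$ between two variables, $u+1$ between a variable and an endpoint, and $2u+2+8L$ on $(\Min,\Max)$. Moreover, a prime with body $\psi$ is $(u+4L)$-regular.
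\end{lemma}

\begin{proof}
Suppose that the body of a prime $R(x,y)$ has the margin $\delta_u$. By Lemma~\ref{lem:step}, $R$ has a margin $\delta'$ that is $1$ on pairs containing $z$, and whose other entries of the three kinds are $2L$, $u+1+L$ and $2u+2+8L$. Repeated stretching shows that $R$ is $(u+L,2L)$-stable in both directions and at both ends. By (O2), the second assertion thus follows from the first.

We prove the first by induction on $\psi$. Only the case of a prime $\psi=R(x,y)$ needs an argument. By induction, $R$ has the margin $\delta'$. A \emph{gap} is an interval between consecutive values of $\Min,x,y,\Max$. Consider a stretch permitted by $\delta_u$, taking place in the gap $G$.

The interval $[u+1+L,\,N-u-1-L]$ has length at least $6L$, so some gap $H$ meets it in length at least $2L$. The margin $\delta'$ permits stretching $H$ any number of times, both before and after $G$ is stretched. If $G=H$, we are done. Otherwise we make $H$ infinite in both interpretations, and so pass to $\M$. Now $G$ lies at one end of $\M$. Since $R$ is $u$-regular and its radii are below $L$, both interpretations give $R$ the value obtained by making $G$ infinite as well.
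\end{proof}

The following is the key lemma. It says that an existential quantifier nearly preserves forward stability and \emph{strong} backward stability. The price in (O1) for passing to the strong form will therefore be paid once per block of quantifiers, and in only one of the two directions.

\begin{lemma}\label{lem:key}
Let $R$ and $R'$ be primes or negated primes with
\begin{equation}\label{eq:guard}
 R'(x,y)\ \equiv\ \gamma_0(x,y)\vee\exists z\,\big(\gamma(x,y,z)\wedge R(x,z)\big),
\end{equation}
where $\gamma_0$ and $\gamma$ are $w$-local and $w\ge1$. Suppose that corresponding radii of $R$ and $R'$ differ by at most $w$, that $L+10w\le u\le v$, and that $R$ is forward $(u,w)$-stable.
\begin{enumerate}
\item[(a)] $R'$ is forward $(u+10w,10w)$-stable.
\item[(b)] If $R$ is strongly backward $(v,w)$-stable, then $R'$ is strongly backward $(v+10w,10w)$-stable.
\end{enumerate}
\end{lemma}

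We prove Lemma~\ref{lem:key} in Section~\ref{sec:key}.

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Fix $K\ge1$. Constants in $O(\cdot)$ are absolute, and those in $O_K(\cdot)$ may depend on $K$. Call a prime \emph{big} if it has more than $K$ quantifiers. Put
\[
 w_0=2^{K+2},\qquad u_0=1+4KL+10^{K+1}w_0=O_K(q).
\]
Let $\lambda(R)$ be the least $u\ge u_0$ such that $R$ and all primes within $R$ are $u$-regular. By Lemma~\ref{lem:transfer}, this number exists, and it equals $u_0$ if $R$ is not big. If $\lambda$ is its maximum over all primes, the same lemma gives
\begin{equation}\label{eq:D}
 D(\varphi)\le2\lambda+2+8L .
\end{equation}

\emph{Step 1: Choice of a path.}
Start at a prime with value $\lambda$. As long as there is a big child, pass to a big child with the largest value. List the resulting path from the bottom as $R_0,\dots,R_h$. Then $\lambda(R_0)\le u_0+4L$.

Call the step from $R_{i-1}$ to $R_i$ \emph{exceptional} if $R_i$ has at least two big children, or if one of the radii changes by more than $K$. There are at most $q/K$ steps of the first kind. The radii form two nonnegative sequences along the path. Each starts below $L$, and by Lemma~\ref{lem:growth} its increases sum to at most $4q$. Their total variation is thus $O(q)$, and there are $O(q/K)$ exceptional steps in all. By Lemma~\ref{lem:transfer}, each raises the value by at most $4L$.

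Divide the other steps into $O(q/K+1)$ \emph{runs}, each consisting of at most $K$ consecutive steps.

\emph{Step 2: The cost of a run.}
Consider a step of a run, from $R$ to $R'=\exists z\,\psi$. Let $\psi_0$ and $\psi_1$ arise from $\psi$ by replacing $R$ with false and with true. Then~\eqref{eq:guard} holds with $\gamma_0=\exists z\,\psi_0$. If $R=R(x,z)$, we take $\gamma=\psi_1$. If $R=R(x,y)$, we take $\gamma=(z=y)\wedge\exists z\,\psi_1$. No other child is big, so $\gamma_0$ and $\gamma$ are $w_0$-local.

For a universal step, the same applies to $\neg R$ and $\neg R'$. Negation preserves the radii and exchanges forward and backward stability. So Lemma~\ref{lem:key} is available at the $i$-th step of the run, with $w=10^{i-1}w_0$. The increments $10w$ sum to $O_K(1)$ over the run, and we suppress them in the next paragraph.

Let $\bar c$ be the largest radius in the run. Divide the run into $b$ maximal blocks of steps with the same quantifier. Record a pair $(u,v)$ such that the current prime is forward stable with first parameter $u$ and backward stable with first parameter $v$. Initially $u=v=\lambda_0$, the value at the bottom of the run. At the start of an existential block, (O1) gives strong backward stability with parameter $\max\{u,v+\bar c\}$. Lemma~\ref{lem:key} maintains this, together with the forward stability, throughout the block. Universal blocks are dual. Hence
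\[
 \exists\text{-block}:\ (u,v)\mapsto(u,\max\{u,v+\bar c\}),\qquad
 \forall\text{-block}:\ (u,v)\mapsto(\max\{v,u+\bar c\},v).
\]
As the blocks alternate, both parameters stay at most $\lambda_0+\lceil b/2\rceil\bar c$.

The same argument applies at the right end of $\M$. By (O2), the run therefore raises the value by at most
\begin{equation}\label{eq:run}
 b\bar c/2+2L+O_K(1).
\end{equation}

\emph{Step 3: Summation.}
Let $i_1<\dots<i_k$ be the indices $i$ at which $R_i$ and $R_{i-1}$ begin with different kinds of quantifier. The prime $R_{i_j}$ has at most $q-(k-j)$ quantifiers, and at least $j/2$ of each kind. By~\eqref{eq:radius}, its radii are at most $2+2(q-k+j)-j/2$.

Every block of a run except the first begins at some $i_j$, and within a run each radius varies by at most $K^2$. Adding the costs of the runs~\eqref{eq:run} and of the exceptional steps, we obtain
\begin{align*}
 \lambda&\le\frac12\sum_{j=1}^k\Big(2(q-k)+\frac{3j}2\Big)+O(q^2/K)+O_K(q)\\
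 &=kq-\frac58k^2+O(q^2/K)+O_K(q)\\
 &\le\frac25q^2+O(q^2/K)+O_K(q).
\end{align*}
Since $K$ was arbitrary, \eqref{eq:D} gives $D(\varphi)\le(\frac45+o(1))q^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix values of $x$ and $y$, and let $a\le b$ be these values in increasing order. Let $c'$ be the number that Definition~\ref{def:stable} attaches to them for $R'$. Assume the condition of (S1) or (S2) in the stability claimed for $R'$.

In the \emph{outer case} (S1), put $[l,r]=[0,a]$. In the \emph{inner case} (S2), put $[l,r]=[a,b]$. We may assume that $r$ is a left point. In both cases $r-l>10w$; in the outer case of (b) this holds because $a>v+10w-c'$ and $v>c'$.

We call $(x,y)$ the \emph{old pair}. The \emph{new pair} is obtained by applying $*$ to the entries that are $\ge r$, and we say that these entries \emph{move}. The \emph{old core} and the \emph{new core} are the open intervals
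\[
 (l+w,\ r-w)\qquad\text{and}\qquad(l+w,\ r^*-w).
\]
Outside the cores, let a point $z\le l+w$ correspond to itself, and let $z\ge r-w$ correspond to $z^*$.

By locality, $\gamma_0$ has the same value at both pairs. Also, $\gamma$ has the same value at corresponding points, and one common value on the two cores. It therefore suffices to transfer \emph{witnesses}, that is, points satisfying $\gamma\wedge R$.

We note that
\begin{equation}\label{eq:long}
 x-(l+w)>c^-(R)+8w\qquad\text{if $x$ moves and $x>u$.}
\end{equation}
In the inner case this follows from $x=b$ and $b-a>c'+10w$. In the outer case it follows from $l=0$ and $u\ge L+10w$.

\begin{proof}[Proof of part (a)]
Here $r>u+10w$. Let $z$ be a witness for the old pair.

\emph{Case 1: $x$ does not move.}
We are in the inner case, with $x=a$. If $z<r-w$, then $z$ is also a witness for the new pair. Otherwise $z>u$ and $z-x>c^+(R)+w$, so $z^*$ is a witness by (S2).

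\emph{Case 2: $x$ moves.}
Put $c=c^-(R)$. If $z>\max\{u,l+w\}$, then $z^*$ is a witness by (S1). Otherwise $z<r-9w$. If in addition $x-z>c+w$, then $z$ remains a witness by (S2).

Suppose finally that $z<r-9w$ and $x-z\le c+w$. By~\eqref{eq:long}, $z$ lies in the old core. Moreover $c>x-r+8w$, so $c$ is positive and both $x^*-c$ and $x^*-c-1$ lie in the new core. By the definition of the radius, $R(x^*,\cdot)$ holds at one of these points, which is then a witness.
\end{proof}

\begin{proof}[Proof of part (b)]
In the inner case $b>v+10w$, and in the outer case $\min\{b,a+c'\}>v+10w$. Let $z'$ be a witness for the new pair. We write (F1), (F2) for the forward implications for $R$, and (B1), (B2) for the strong backward ones.

\emph{Case 1: $x$ does not move.}
We are in the inner case, with $x=a$. If $z'<r-w$, then $z'$ is also a witness for the old pair. If $z'=z^*$ with $z\ge r-w$, then $z$ is a witness by (B2).

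Otherwise $z'$ lies in the new core and $z'\ge r-w$. Then $R(x,\cdot)$ holds at the middle points, either because $z'$ is one or by (F2). By (B2) it holds at $r-w-1$, which lies in the old core.

\emph{Case 2: $x$ moves and $x>v+3w$.}
Put $c=c^-(R)$, or $c=0$ if $x$ is a right point. We have $r+c>v+3w$. This is clear if $x=r$. Otherwise we are in the outer case with $x=b>a$, and $r+c\ge a+c'-w$. Put
\[
 z_0=\min\{r-w-1,\ x-c-1\}.
\]
By~\eqref{eq:long}, $z_0$ lies in the old core. Since $\min\{x,z_0+c\}>v$, (B1) applies to the points $x$ and $z$ for every $z\ge z_0$. So we are done if the new pair has a witness $z^*$ with $z\ge z_0$. Assume that it has none.

If $z'\le l+w$, then $z'$ is a witness for the old pair by~\eqref{eq:long} and (B2). We may therefore assume that $z'$ lies in the new core, so that $\gamma$ holds on both cores. By our assumption, $R(x^*,\cdot)$ then fails on $[z_0^*,r^*-w)$. As $x-z_0>c$, it fails at all middle points below $r^*-w$. This has two consequences. First,
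\begin{equation}\label{eq:small}
 c\le x-r+w .
\end{equation}
Second, $z'$ is a left point and $z'\le u$. For if $z'>u$, then (F1) would make $R(x^*,\cdot)$ true at the middle points infinitely far below $x^*$.

We claim that $r>v+3w$. Only the outer case with $x=b>a$ needs proof. If $b-a\le w$, then $a>v+9w$. If $b$ is a right point, then $c'=0$. In the remaining case, the left point $z'$ is a witness for every pair of middle points whose second entry is more than $w$ below the first, so $c'\le w$. In the last two cases, $a+c'>v+10w$ again gives $a>v+9w$.

Hence $z'\le u<r-3w$, and $z'$ lies in the old core. By~\eqref{eq:small} we have $x-z'>c+w$. So (B2) shows that $z'$ is a witness for the old pair.

\emph{Case 3: $x$ moves and $x\le v+3w$.}
We are in the outer case, with $x=a$, $b-a>7w$ and $c'>7w$. In particular, $b$ is not a right point, and $c'=c^+(R')$.

The point $z'$ is not a right point. Otherwise it would be a witness for $(x^*,y')$ for all middle points $y'>x^*+w$, which would give $c'\le w$.

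Suppose that $z'<b^*-w$. Then $z'$ is a witness for $(x^*,y')$ for all middle points $y'>\max\{x^*,z'\}+w$. Hence $c'\le\max\{0,z'-x^*\}+w$, and so $z'\ge x^*+c'-w$.

Thus in any event $z'=z^*$ for some $z\ge\min\{b,a+c'\}-w$. This $z$ exceeds both $v$ and $a$, and it is not a right point. Also $a+c^+(R)\ge a+c'-w>v$. So (B1) gives $R(x,z)$, and $z$ is a witness for the old pair.
\end{proof}

\section{Upper bounds for $\FO^3$}\label{sec:upper}

We use quantifier-free formulas $\adj(x,y)$ for $|x-y|=1$, \ $\far(x,y)$ for $|x-y|\ge2$, and $\btw(x,z,y)$ for ``$z$ lies strictly between $x$ and $y$''.

\begin{lemma}\label{lem:dist}
For $c\ge1$, the relation $|x-y|\ge c$ is expressed by a formula $\Delta_c(x,y)$, which can be chosen
\begin{enumerate}
\item[(a)] in $\FO^3$, with size $O(c)$ and at most $c/2$ quantifiers, or
\item[(b)] in $\CL^3_t$, with size $O(1+c/t)$ and quantifier depth at most $\lceil\log_2c\rceil+1$.
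\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_1$ be $x\ne y$. For (a), let $\Delta_2$ be $\far(x,y)$, and let $\Delta_{c+2}(x,y)$ be
\[
 \exists z\,\big(\btw(x,z,y)\wedge\far(z,y)\wedge\Delta_c(x,z)\big).
\]
For (b), use $\exists^{\ge c-1}z\,\btw(x,z,y)$ if $2\le c\le t+1$. For larger $c$, use
\[
 \exists z\,\big(\btw(x,z,y)\wedge\Delta_{\lfloor c/2\rfloor}(x,z)\wedge\Delta_{\lceil c/2\rceil}(z,y)\big).\qedhere
\]
\end{proof}

The next lemma uses a single copy of such a formula to check $2g$ jumps.

\begin{lemma}\label{lem:jumps}
Let $g\ge1$ and $n+1=2\ell+\varepsilon$, where $\varepsilon\in\{0,1\}$ and $\ell\ge\frac32g(g+1)$. There is a number $c_0$ with $2\le c_0\le\ell/g-\frac32(g-1)$ such that ``the length exceeds $n$'' is expressed by a three-variable sentence consisting of one copy of $\Delta_{c_0}$, another $2g+2$ ordinary quantifiers, and $O(g)$ further nodes.
\end{lemma}

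\begin{proof}
Write $\ell=gc_0+\frac32g(g-1)+h$ with $1\le h\le g$. Then $c_0$ lies in the stated range. Put $c_j=c_0+3j$ for $j<h$, and $c_j=c_0+3j-1$ for $j\ge h$. Define
\[
 \ell_0=0,\qquad\ell_{j+1}=\ell_j+c_j+1,\qquad r_j=\ell_j+\varepsilon .
\]
Then $\ell_g=\ell$. In $\A_N$, let $I_j$ be the possibly empty interval $[\ell_j,N-r_j]$.

We construct formulas $\sigma_j(x,y)$ with the following properties in every $\A_N$.
\begin{enumerate}
\item[(A)] Suppose that $\sigma_j(a,b)$ holds. If $b=a+1$, then $a\ge\ell_j$. If $b=a-1$, then $N-a\ge r_j$. If $|a-b|\ge2$, then $|a-b|\ge c_j$.
\item[(B)] $\sigma_j(a,b)$ holds if $a\in I_j$ and $|a-b|=1$. It also holds if $a,b\in I_j$ and $|a-b|\ge c_j$.
\end{enumerate}
Thus one formula performs three different tests, selected by the position of $b$ relative to $a$. We start with
\[
 \sigma_0(x,y):=\Delta_{c_0}(x,y)\vee\Succ(x,y)\vee\big(\Succ(y,x)\wedge x\ne\Max\big),
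\]
where $x\ne\Max$ is omitted if $\varepsilon=0$. Given $\sigma_j$, put
\begin{align*}
 \theta_j(x,y):=\far(x,y)\wedge\forall z\,\Big(&\big(\btw(x,z,y)\wedge(\adj(x,z)\vee\adj(z,y))\big)\\
 &\to\big(\sigma_j(x,z)\wedge(\far(x,z)\vee\far(z,y))\big)\Big).
\end{align*}
The formula $\theta_j(a,b)$ says that $|a-b|\ge3$ and that $\sigma_j(a,\cdot)$ holds at the first and at the last point strictly between $a$ and $b$. By (A), it implies $|a-b|\ge c_j+1$. It also implies $a\ge\ell_j$ if $a<b$, and $N-a\ge r_j$ if $a>b$. By (B), it holds whenever $a,b\in I_j$ and $|a-b|\ge c_j+1$. Now put
\begin{align*}
 \sigma_{j+1}(x,y):=\exists z\,\Big(\theta_j(z,x)\wedge\big[\,&(\Succ(x,y)\wedge z<x)\vee(\Succ(y,x)\wedge x<z)\\
 &\vee(\btw(x,z,y)\wedge\far(z,y))\,\big]\Big),
\end{align*}
where $\far(z,y)$ is omitted if $c_{j+1}=c_j+2$.

The three disjuncts yield the three parts of (A). For (B), choose $z$ at distance $c_j+1$ from $a$: on the left if $b=a+1$, on the right if $b=a-1$, and towards $b$ otherwise. In each case $z$ and $a$ lie in $I_j$, so $\theta_j(z,a)$ holds, and the relevant disjunct holds as well.

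The required sentence is
\[
 \exists x\,\big(x\ne\Min\wedge x\ne\Max\wedge\forall y\,(\adj(x,y)\to\sigma_g(x,y))\big).
\]
By (A), it implies $N\ge\ell_g+r_g=n+1$. Conversely, if $N\ge n+1$, then $x=\ell_g$ is a witness by (B). Each $\sigma_{j+1}$ contains $\sigma_j$ only once, which gives the size and the number of quantifiers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is Theorem~\ref{thm:fine}. For the upper bound, let $n$ be large and apply Lemma~\ref{lem:jumps} with $g=\lfloor\sqrt{n/5}\rfloor$. Then $\ell=\frac52g^2+O(g)$, so $c_0\le g+O(1)$. With $\Delta_{c_0}$ from Lemma~\ref{lem:dist}(a), the sentence has size $O(\sqrt n)$. Its number of quantifiers is at most
\[
 c_0/2+2g+2\ \le\ \tfrac52g+O(1)\ =\ \tfrac{\sqrt5}2\sqrt n+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
The lower bound follows from Theorem~\ref{thm:crude}. For the upper bound, apply Lemma~\ref{lem:jumps} with
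\[
 g=\max\Big\{1,\ \big\lfloor\min\{d/8,\ \tfrac14\sqrt{n/t}\,\}\big\rfloor\Big\},
\]
and take $\Delta_{c_0}$ from Lemma~\ref{lem:dist}(b). As $c_0\le n/g$, the size is $O(g+n/(gt))=O(\sqrt{n/t}+n/(td))$. The quantifier depth is at most $d/4+\log_2n+O(1)$, which is at most $d$ for large $n$.
\end{proof}

\section{$\FO^2$ vs.\ $\FO^3$}\label{sec:two}

Listing the admissible lengths one by one, as in~\cite{GS}, gives two-variable sentences of size quadratic in the threshold. We improve this first.

\begin{lemma}\label{lem:two}
Let $D\ge2$, and let $S$ be a set of lengths that contains either all or none of the numbers $N\ge D$. Then $S$ is defined by
\begin{enumerate}
\item[(a)] an $\FO^2$-sentence of size $O(D)$, and
\item[(b)] an $\FO^2(<)$-sentence of size $O(D\log^2D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $[i\in S]$ be a fixed true or false formula, as appropriate. Put $\eta_D(x):=[D\in S]$, and for $i<D$ put
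\[
 \eta_i(x):=\big(x=\Max\wedge[i\in S]\big)\vee\exists y\,\big(\Succ(x,y)\wedge\eta_{i+1}(y)\big).
\]
In $\A_N$, the formula $\eta_i(a)$ says that $i+N-a\in S$. We take $\exists x\,(x=\Min\wedge\eta_0(x))$.

(b) Choose the least $k$ with $2^k>D$, and put $w=2k+2$. For $i\le w$, the conditions $x\ge i$ and $x=i$ have $\FO^2(<)$-formulas of size $O(w)$. The lengths $N<w$ can thus be treated separately in size $O(w^2)$, and we assume $N\ge w$.

We regard the first $w$ points as \emph{registers}, and the other $M=N+1-w$ points as a \emph{tape}. A formula $\eta(x)$ describes a state: it gives each register a bit and marks some cells of the tape. Each of the following operations produces a formula that contains $\eta$ exactly once. Its \emph{cost} is the increase in size.
\begin{enumerate}
\item Complement the whole state, at cost $1$.
\item Clear the tape, or set a register to a constant, at cost $O(w)$.
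\item Set a register to the conjunction or disjunction of a given set of registers, at cost $O(w^2)$.
\item Mark the whole tape if a given register holds $1$, at cost $O(w)$.
\item Unmark the first marked cell, if any, provided that the marked cells form a final segment, at cost $O(w)$.
\item Store in a register whether some cell is marked, at cost $O(w)$.
\end{enumerate}
The first two are Boolean. Each of the others has the form $\exists y\,(\gamma\wedge\eta(y))$ or $\forall y\,(\gamma\to\eta(y))$, where $\gamma(x,y)$ lists the points $y$ on which the new value at $x$ depends. For operation~5, for instance, we use the existential form with $\gamma=(y=x\wedge x<w)\vee(y\ge w\wedge y<x)$.

We compute the $k$ bits of $V=\min\{M,2^k-1\}$, most significant first. Each bit is stored together with its complement, so that a comparison of the known bits with a constant is one operation of type~3. The two remaining registers serve for scratch work and for the output.

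Suppose that $j$ bits are known. Let $V'$ be the $k$-bit number consisting of these bits, then a one, then zeros. The next bit is $1$ if and only if $M\ge V'$. To test this, clear the tape and run through $i=2^k-1,\dots,1$. If $i$ is one of the $2^j$ possible values of $V'$, compute whether $i=V'$, and mark the tape if so. Then, if $i>1$, apply operation~5. After the tape has been marked, operation~5 is applied exactly $V'-1$ times. So operation~6 now stores the desired bit.

To obtain the complement of this bit, first complement the state. Repeat the test with the two registers of each known bit interchanged, and store the result in the second register of the new bit. Then complement the state again.

Each test costs $O(2^kw+2^jw^2)$, so all bits together cost $O(2^kw^2)$. Finally, set the output register to $0$. For each $i<2^k$ with $i+w-1\in S$, compute whether $V=i$, and add the answer to the output register by a disjunction. This is correct also for $V=2^k-1$, since then both $N$ and $V+w-1$ are at least $D$. The sentence that reads the output register has size $O(2^kw^2)=O(D\log^2D)$.
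\end{proof}

By Lemma~\ref{lem:two}(a) and Theorem~\ref{thm:crude}, \emph{every} property of linear orders with threshold $D\ge1$ has $\FO^2$-size $\Theta(D)$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
An $\FO^3$-sentence of size $m$ has threshold $O(m^2)$ by Theorem~\ref{thm:crude}. So Lemma~\ref{lem:two} gives (i).

For (ii), consider the property ``the length exceeds $m^2$''. By Theorem~\ref{thm:exact}, it has an $\FO^3$-sentence of size $O(m)$, and hence an $\FO^3(<)$-sentence of size $O(m)$. By Theorem~\ref{thm:crude}, every equivalent $\FO^2$-sentence has quantifier depth greater than $m^2/4$.
\end{proof}

\section{$\FO^3$ vs.\ $\FO^4$}\label{sec:four}

The exponential gap in~\cite{GS} comes from the property of having length $2^m$, which has $\FO^4(<)$-sentences of size $O(m)$. We can now say how large its translations into $\FO^3$ are. They become almost quadratically larger if the quantifier depth has to stay linear.

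\begin{corollary}
The shortest $\FO^3$-sentence expressing that the length is $2^m$ has size $\Theta(2^{m/2})$. For every fixed $c\ge2$, the shortest such sentence of quantifier depth at most $cm$ has size $\Theta(2^m/m)$.
\end{corollary}

\begin{proof}
Such a sentence distinguishes $\A_{2^m}$ from $\A_{2^m+1}$, so the lower bounds follow from Theorem~\ref{thm:trade} with $t=1$. For the upper bounds, use the sentences from the proof of that theorem to say that the length exceeds $2^m-1$ but does not exceed $2^m$.
\end{proof}

\section{Conclusion}

On linear orders, the third variable saves up to a square root in size and no more, and the number of quantifiers it needs to distinguish two orders is now known asymptotically. The following questions remain open.
\begin{itemize}
\item Can the factor $\log^2m$ in Theorem~\ref{thm:gap}(i) be removed when the two-variable sentence may use only $<$?
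\item Our construction uses $\frac{\sqrt5}2\sqrt n+O(1)$ quantifiers. Does the lower bound also hold with an additive constant? What is the leading constant for $\FO^3(<)$?
\item Grohe and Schweikardt asked whether full first-order logic translates into $\FO^4$ on linear orders with polynomial overhead. We do not settle this. Lemma~\ref{lem:centre}, on which our lower bounds depend, has no analogue for four variables.
\end{itemize}

\end{document}
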